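# Groups of eigenstates localized on a periodic orbit of the stadium: dynamics beyond the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical dynamics of the localized wave functions built on the horizontal periodic orbit of the stadium billiard. At wave number $k$, probability remains on the orbit for a path length of at most $(\ln k)/\lambda$, where $\lambda$ is the exponent of the orbit. We prove that the part which leaves is uniform in phase space for a further length $(\ln k)/h$, where $h$ is the Kolmogorov–Sinai entropy. For all $k$ outside a set of density zero this length extends to $\tfrac32(\ln k)/h$, well into the regime in which many branches of the unstable manifold interfere within one Planck cell. During this time there are no revivals and no macroscopic localization on other periodic orbits. We also obtain an explicit bound on the weight of any single eigenstate in the group.

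## I. INTRODUCTION

A basic problem of quantum chaos is to explain the motion of wave packets by means of periodic orbits (POs) and their manifolds. Heller [1] showed that the early motion of a packet launched on an unstable PO is fixed by the linearized dynamics. Tomsovic and Heller [2] found numerically that sums over homoclinic excursions remain accurate much later. Averaging the packet in time [3–5] produces a superposition of a narrow group of eigenstates, now called a scar function.

Wisniacki, Borondo, Vergini and Benito [6] computed such functions for the horizontal PO of the stadium. They saw the probability leave along the unstable manifold, gather for a while on other short POs and, in some cases, return almost completely. They proposed that a few short POs explain the quantum dynamics. Their computations could not decide which of these features survive as $k\to\infty$.

The stage spent near the orbit is now well understood in smooth systems. A scar function can be kept on the PO for a time $(\ln k)/\lambda$ [7–9], and the packet leaves as a WKB wave on the unstable manifold [10]. Less is known afterwards. For smooth Anosov flows and perturbed cat maps, such waves equidistribute during a logarithmic time limited by the largest expansion rate [11,12].

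The sharpest results concern linear cat maps [13–15]. There the escaped wave stays uniform until neighboring branches of the manifold are a distance $1/k$ apart. At that moment, for special values of Planck's constant, the branches interfere and rebuild the packet. Number theory excludes this for most values [16], but has no counterpart in a billiard. The entropy bounds for eigenfunctions [17] stop at the same scale and require smoothness. We know of no rigorous description of the escaped wave in the stadium, where hyperbolicity is not uniform and the curvature of the wall jumps.

This paper has two aims. The first is to follow the localized functions of Ref. [6], in the stadium itself, up to the time at which the branches reach the separation $1/k$. The second is to pass that barrier for most $k$, by proving that the interference between branches cancels.

Section II defines the functions and states the result. Sections III and IV treat the unstable manifold and the waves it carries, and Sec. V estimates their interference. Section VI completes the proof and draws its consequences, and Sec. VII summarizes.

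## II. CONSTRUCTING THE LOCALIZED WAVE FUNCTIONS

The stadium $\Omega$ consists of the rectangle $[-a,a]\times[-1,1]$ and two half discs of radius 1. Any $a>0$ is allowed; Ref. [6] has $a=1$. Let $H=-\nabla^2$ with Dirichlet conditions, with eigenstates $|n\rangle$ and energies $k_n^2$. We measure time by the distance traveled, so that up to a global phase the propagator is

$$U(t)=e^{-it\omega},\qquad \omega=\frac{H-k^2}{2k}.$$

The horizontal PO, $\gamma$, hits the wall at intervals $\ell=2(a+1)$. Its multiplier per bounce and its exponent are

$$\mu=1+2a+2\sqrt{a^2+a},\qquad \lambda=\ell^{-1}\ln\mu .$$

We write $h>0$ for the Lyapunov exponent per unit length of almost every trajectory, which equals the Kolmogorov–Sinai entropy [18,19].

Take the symmetrized coherent state $\phi=k^{3/4}e^{-k|x|^2/2\beta}\cos kx_1$, with $\beta>0$ fixed, and put $L=\ln k$. For a smooth window $W$ of compact support define

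$$\psi_W=L^{-1/2}\int W(t/L)\,U(t)\phi\,dt=L^{1/2}\sum_n \hat W(L\omega_n)\,|n\rangle\langle n|\phi\rangle, \tag{1}$$

where $\hat W(\nu)=\int W(\tau)e^{-i\nu\tau}d\tau$. This is the construction of Refs. [3,6], with smoothing time proportional to $\ln k$ and the tails of the window truncated. The function is even in both coordinates, so it belongs to the desymmetrized billiard of Ref. [6]. Time evolution translates the window:

$$U(\tau L)\psi_W=\psi_{W(\cdot-\tau)}. \tag{2}$$

We say that the phase space distribution of $\psi$ tends to a measure $\nu$ if

$$\langle f\psi|\,g(-i\nabla/k)\,|f\psi\rangle\to\int f^2g\,d\nu$$

for all real $f\in C_c^\infty(\Omega)$ and all $g\in C_c^\infty(\mathbb R^2)$. Let $\delta_\gamma$ and $\nu_0$ be the uniform probability measures on $\gamma$ and on the whole energy shell.

**Theorem.** *Let $\kappa=3/2$ and $D=1/\lambda+\kappa/h$. There is a set of integers of density zero such that the following holds when $k\to\infty$ with $\lfloor k\rfloor$ outside this set.*

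*(a) If $\operatorname{supp}V\cup\operatorname{supp}W$ has diameter less than $D$, then*

$$\langle\psi_V|\psi_W\rangle=\mathcal N(k)\int \overline V\,W\,d\tau+o(1). \tag{3}$$

*Here $\mathcal N(k)$, given in Eq. (14), is bounded above and below by positive constants.*

*(b) If $\operatorname{supp}W$ has diameter less than $D$ and lies in $|\tau|<1/2\lambda+\kappa/h$, the phase space distribution of $\psi_W/\|\psi_W\|$ tends to*

$$P\,\delta_\gamma+(1-P)\,\nu_0,\qquad P=\frac{\int_{|\tau|<1/2\lambda}|W|^2d\tau}{\int|W|^2d\tau}. \tag{4}$$

*With $\kappa=1$ both statements hold with no exceptional set.*

In the proof, $K$ is the power of two with $K\le k<2K$. A quantity is *tempered* if it is bounded by $K^{o(1)}$, and *negligible* if it is $O(K^{-N})$ for every $N$. Constants $C$ in exponents depend only on $a$. Constants implied by $\lesssim$ may depend on anything except $k$.

We begin with a simplification. Let $\eta\ge0$ be smooth and even, supported in $|t|<1/2$, with $\int\eta=1$. During such times $\phi$ moves freely, up to exponentially small errors. Its Fourier transform in polar coordinates then gives $\|\hat\eta(\omega-j)\phi\|\lesssim1$ uniformly in $j$, and

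$$\hat\eta(\omega)\phi=\text{const}\cdot k^{3/4}\,\mathrm{Re}\!\int e^{-k\beta\theta^2/2}\,\eta(x\cdot e_\theta)\,e^{ikx\cdot e_\theta}d\theta+O(k^{-1/2}), \tag{5}$$

where $e_\theta=(\cos\theta,\sin\theta)$. The first bound says that $\phi$ has bounded spectral weight in each unit interval of $\omega$. Hence replacing $\phi$ by $\hat\eta(\omega)\phi$, or $L$ by $\ln K$, changes $\psi_W$ by $O(L^{-1/2})$. We make both replacements from now on.

## III. GEOMETRY OF THE UNSTABLE MANIFOLD

### A. Rays

Describe a ray by $z=(\theta,p)$, where $e=e_\theta$ is its direction and $p=x\cdot e^\perp$, with $e^\perp=\partial_\theta e$. Reflection at a point $x$ defines an area preserving map $T$. It adds to the action the amount $G=x\cdot(e-e_+)$, where $+$ denotes values after reflection. Since the wall is orthogonal to $e-e_+$,

$$dG=p\,d\theta-p_+\,d\theta_+ . \tag{6}$$

Let $\rho(z)$ be the distance from $z$ to the lines that are tangent to the wall or pass through one of its four junctions. Within distance $\rho/2$ of $z$ the maps $T^{\pm1}$ are smooth, and each derivative is bounded by a power of $1/\rho$. The angles that $z$ makes with the wall are $\gtrsim\rho$.

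Unfold the flat walls. Let $\mathbf c$ be the center of the arc at which the current flight started, and put $q=p-\mathbf c\cdot e^\perp$. A flat wall acts by $(\theta,q)\to(-\theta,-q)$. An arc with center $\mathbf c_+$ acts by

$$q_+=q+(\mathbf c-\mathbf c_+)\cdot e^\perp,\qquad \theta_+=\theta+\pi+2\arcsin q_+ .$$

Thus a curve of slope $m=dq/d\theta$ transforms according to

$$m_+=\frac{m+v}{E},\qquad E=\frac{d\theta_+}{d\theta}=1+\frac{2(m+v)}{\cos\alpha}, \tag{7}$$

where $\alpha$ is the angle of incidence and $v=(\mathbf c_+-\mathbf c)\cdot e$. The number $v$ is the length of the flight minus half of each of the chords cut from it by the two discs. Both chords lie within the flight, so $v\ge0$.

Therefore $T$ preserves increasing curves, on which $E\ge1$, and $T^{-1}$ preserves the cone $d\theta\,dq\le0$. Call a segment of constant $\theta$ *vertical*. We shall repeatedly use the following consequence.

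$(\ast)$ *An unbroken backward image of a vertical segment meets an increasing arc at most once.*

The local unstable manifold of $\gamma$ consists of two increasing analytic arcs, one for each direction of motion. On them we use the linearizing coordinate $y$, tangent to $\theta$, in which $T$ exchanges the arcs and multiplies $y$ by $\mu$. Let $I$ be the fundamental domain $y_0<|y|\le\mu y_0$ on both arcs, and let $z_n(y)=T^ny$ for $y\in I$ and $n\in\mathbb Z$. Different pairs $(n,y)$ give different rays.

On the local arcs define $S$ by $dS=-p\,d\theta$, with $S=0$ on $\gamma$. Starting from $I$, propagate it by $S_+=S+G$. We call the result $S_n(y)$ the *age* of the ray. Up to $O(1)$ it is the distance traveled since $I$. We also put $J_n=|d\theta_n/dy|$, which is nondecreasing in $n$.

### B. Typical rays

The stadium is ergodic and hyperbolic [18,19]. We also use the following known fact [19,20]: almost every point of a smooth unstable curve lies on a local stable manifold, and the holonomy along these manifolds is absolutely continuous.

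Hence almost every $y\in I$ converges exponentially to an orbit that is typical for the Birkhoff and Oseledets theorems. Since $\ln\rho$ is integrable, such a $y$ satisfies, as $n\to\infty$,

$$\frac1{S_n}\sum_{i=0}^{n-1}F(z_i)\to\langle F\rangle\equiv\frac1{2\pi|\Omega|}\int F\,d\theta\,dp,\qquad \ln\rho(z_n)=o(n), \tag{8}$$

$$\ln J_n=hS_n+o(n),\qquad \|DT^{n-i}(z_i)\|\le e^{o(n)}J_n/J_i\quad(0\le i\le n). \tag{9}$$

Here $F$ is any continuous function, and the integral is over the lines that meet $\Omega$.

By Egorov's theorem of measure theory, these estimates are uniform on a compact set $I_*$ in the interior of $I$, whose complement has measure as small as we wish. For $n\le0$ we have $J_n\asymp\mu^n$. So for $y\in I_*$ and $i\le n$, both $O(L)$ in modulus,

$$1/\rho(z_n)\le K^{o(1)},\qquad \|DT^{n-i}(z_i)\|\le K^{o(1)}J_n/J_i . \tag{10}$$

**Lemma 1.** *Fix $c>0$ and an orbit obeying Eq. (10). An orbit starting within $K^{-c}J_i/J_n$ of $z_i$ hits the same pieces of wall up to step $n$. At step $l$ the initial distance has grown by at most $K^{o(1)}J_l/J_i$, and the two derivatives of $T^{l-i}$ differ by at most $K^{-c/2+o(1)}J_l/J_i$. The same holds backwards from $z_n$, with $J_n/J_l$ in place of $J_l/J_i$.*

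*Proof.* Write the difference of the two products of one-step derivatives as a telescoping sum of $O(L)$ terms. While the orbits remain within $K^{-c/2}$, corresponding factors differ by $K^{-c/2+o(1)}$. Induction and Eq. (10) give the bound on the derivatives. This bounds the distance by $K^{-c+o(1)}$, so the assumption persists. Backwards, use that a $2\times2$ matrix of determinant one has the same norm as its inverse. ∎

Fix a small $\delta>0$ and an integer $j\ge1$ with $j\delta<3/2$. We say that $z_n(y)$ is in *stage $j$* if $y$ is within $2K^{-j\delta}$ of $I_*$ and

$$(j-2)\delta\le hS_n/L\le(j-\tfrac12)\delta$$

up to $O(1/L)$. By Lemma 1, the orbit leading to such a ray inherits Eqs. (8)–(10), and

$$K^{j\delta-C\delta}\le J_n\le K^{j\delta-\delta/2+o(1)}.$$

All $\theta$ derivatives of $S_n$ and $\ln J_n$ are then tempered. Indeed, Eq. (7) gives $0<m<1/2$ after each arc. It also expresses the $r$th derivative of $m_+$ as $E^{-r-2}$ times that of $m$, plus a polynomial in lower derivatives with tempered coefficients. Since $E\ge1$ and there are $O(L)$ steps, induction on $r$ applies. The same argument works for $\ln J_+=\ln J+\ln E$.

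### C. Neighboring branches

**Lemma 2.** *Let $z\ne z'$ be rays in stage $j$ with the same $\theta$, and let $d(\theta)=p-p'$ be the separation of their branches. Then*

$$|d|\ge K^{-j\delta-C\delta},\qquad |\partial_\theta d|\le K^{\delta+o(1)}|d| .$$

*Proof.* Suppose the first bound fails for a large $C$. By Lemma 1, the vertical segment $zz'$ can be pulled back unbroken until $z$ has age $-2\delta L/h$. The two ages differ by at most $3\delta L/2h+O(1)$, so both endpoints then lie on one local unstable arc. This contradicts $(\ast)$.

The second bound is trivial if $|d|\ge K^{-\delta}$, because slopes are tempered. Otherwise go back from $z=z_n$ to the last ray $z_i$ that starts on an arc and has $J_n/J_i\ge K^{-\delta/2}/|d|$. Lemma 1 applies, and the distance between the orbits at step $l$ is at most $K^{o(1)}|d|J_n/J_l$. By Eq. (7),

$$|m_{l+1}-m'_{l+1}|\le\frac{J_l}{J_{l+1}}|m_l-m'_l|+K^{o(1)}|d|\frac{J_n}{J_l}.$$

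Iterating gives $|\partial_\theta d|=|m_n-m_n'|\le J_i/J_n+K^{o(1)}|d|$, as required. ∎

## IV. WAVES CARRIED BY THE MANIFOLD

### A. Beams

To a curve of rays $p=-\partial_\theta S$ we associate the *beam*

$$u(x,t)=\Big(\frac k{2\pi}\Big)^{1/2}\!\int A(\theta)\,w(s-t)\,e^{iks}\,d\theta,\qquad s=x\cdot e_\theta+S(\theta), \tag{11}$$

with an envelope $w$ whose derivatives are bounded. This representation is regular at caustics. Since $\Omega$ is convex, each ray meets it only between two reflections, and no spatial cutoff is needed. We use three properties.

*Size.* Integration by parts in $x$ bounds the overlap of two of the plane waves, cut off smoothly to a disc of radius $r\lesssim1$, by a multiple of $r^2(1+kr|e_\theta-e_{\theta'}|)^{-2}$. Schur's test gives

$$\int_{\rm disc}|u|^2\lesssim r\,\|A\|^2 . \tag{12}$$

It follows that $(i\partial_t-\omega)u$ and $k^{-2}(\nabla^2+k^2)u$ are $O(\|A\|/k)$ in $L^2(\Omega)$, with $\omega$ read as a differential operator.

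*Reflection.* Suppose that $A$ is supported in an interval of length $\sigma$, with $K^{-1/2+c}\le\sigma\le K^{-c}$, and that $|\partial^rA|\le K^{o(1)}A_*\sigma^{-r}$. Suppose also that $1/\rho$ and the derivatives of $S$ are tempered. Then nonstationary phase makes $u$ negligible at distances greater than $\sigma$ from its rays. On the wall it matters only near their entry and exit points.

Give the reflected beam the phase $S+G$, and the amplitude $-A$ at a flat wall or $iE^{-1/2}A$ at an arc. On a flat wall the two beams cancel exactly. At a point of an arc they have the same stationary value of $s$, and

$$\partial_\theta^2s=-(\cos\alpha+m+v),\qquad \partial_{\theta_+}^2s_+=\frac{\cos\alpha+m+v}{E}.$$

The leading stationary phase terms therefore cancel. The remainder has $L^2$ norm at most $K^{o(1)}A_*\sigma^{1/2}/(k\sigma^2)$ on the wall.

*Stability.* Let $\Psi$ be smooth, and let $|t_1-t_0|\lesssim L$. Suppose that $(i\partial_t-\omega)\Psi$, $k^{-2}(\nabla^2+k^2)\Psi$ and $\Psi|_{\partial\Omega}$ have $L^2$ norms at most $\epsilon$ throughout this interval. Then

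$$\|\Psi(t_1)-U(t_1-t_0)\Psi(t_0)\|\lesssim L\epsilon . \tag{13}$$

To see this, pair $\Psi$ with a normalized exact solution $\varphi(t)$ composed of eigenstates with $k_n\le2k$. Green's formula expresses $\partial_t\langle\varphi|\Psi\rangle$ through the interior error and a boundary term of modulus $(2k)^{-1}|\int_{\partial\Omega}\partial_n\bar\varphi\,\Psi|$. Rellich's identity, with multiplier $x\cdot\nabla$, gives $\int dt\int_{\partial\Omega}|\partial_n\varphi|^2\lesssim k^2L$. This proves Eq. (13) for these eigenstates.

For $k_n>2k$ use

$$(k_n^2-k^2)\langle n|\Psi\rangle=-\langle n|(\nabla^2+k^2)\Psi\rangle+k_n^2\langle n|\Psi^{\rm harm}\rangle,$$

where $\Psi^{\rm harm}$ is the harmonic extension of the boundary values. Since $\|\Psi^{\rm harm}\|\lesssim\epsilon$, this part of $\Psi$ has norm $O(\epsilon)$ at every time.

### B. Departure from the orbit

The passage from a Gaussian to a WKB wave follows the idea of Ref. [10]. Equation (5) consists of two beams with envelope $\eta$. Each has a quadratic phase, with complex slope $m=-a-i\beta$.

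Reflect them by Eq. (7), with $v=2a$ and $\cos\alpha=1$. Expanding the phases on the wall to second order gives Gaussian integrals, which cancel by the computation above. The error at the $n$th bounce is $O(k^{-1/2+o(1)}\mu^{Cn})$. The slopes converge to the unstable slope $m_*$ as

$$m_n=m_*+\zeta\mu^{-2n}+O(\mu^{-4n}),\qquad \operatorname{Im}\zeta<0 .$$

At $n=\lfloor c_1L\rfloor$, with $c_1$ small, we may therefore replace these beams by beams on the local unstable manifold. The error is a negative power of $k$. Their amplitude, as a half density in $y$ on both arcs, is $\mathcal T^n\Phi_k$, where

$$\Phi_k(y)=\text{const}\cdot k^{1/4}e^{-i\zeta ky^2/2},\qquad (\mathcal T\Phi)(y)=ie^{ik\ell}\mu^{-1/2}\Phi(y/\mu),$$

and the unitary map $\mathcal T$ also exchanges the arcs.

From then on the reflection estimate applies with $\sigma=k^{-1/2+o(1)}\mu^n$, after truncation of the negligible Gaussian tails. By Eq. (13), for every $\epsilon>0$ these beams represent $U(t)\phi$ when $\epsilon<t/L<1/2\lambda-\epsilon$, with an error $O(k^{-c})$.

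Let $n_*$ be the integer nearest to $L/(2\ln\mu)$, and let $t_*=n_*\ell=L/2\lambda+O(1)$. Because $I$ is a fundamental domain, we can write $\mathcal T^{n_*}\Phi_k=\sum_l\mathcal T^lg_l$, with $g_l$ supported in $I$ and $\|g_l\|\lesssim\mu^{-|l|/2}$. Put

$$B_k=\sum_lg_l,\qquad \mathcal N(k)=\|B_k\|^2=\sum_{n\in\mathbb Z}\langle\Phi_k|\mathcal T^n\Phi_k\rangle . \tag{14}$$

The functions $B_k$ are bounded in $C^1(I)$, and $\mathcal N$ is continuous and periodic in $k$. By Poisson summation, $\mathcal N$ is a sum of squared moduli of the Mellin transform of a Gaussian. That transform is a gamma function times an exponential and has no zeros, so $\mathcal N>0$.

Now integrate over time as in Eq. (1). The window varies by $O(1/L)$ during a bounce. Hence, if $t/L+\operatorname{supp}W$ lies in a fixed compact subset of $(-1/2\lambda,0)$,

$$U(t+t_*)\psi_W=\mathcal B\Big[L^{-1/2}\sum_nW\Big(\frac{n\ell-t}{L}\Big)\mathcal T^nB_k\Big]+o(1). \tag{15}$$

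Here $\mathcal B[\,\cdot\,]$ denotes the beams on the local manifold with the given amplitude and envelope 1. The amplitude has bounded norm, and all its rays approach $\gamma$. So the limiting distribution is carried by $\gamma$, and by Eq. (12) no probability accumulates at the wall.

## V. INTERFERENCE BETWEEN BRANCHES

Call $W$ *short* if its support has diameter less than $\delta/4h$, and put $w(s)=L^{-1/2}W(s/L)$. Let $b$ be a function on $I$ that depends on $K$ but not otherwise on $k$. Assume that it is supported within $K^{-j\delta}$ of $I_*$ and that $|\partial_y^rb|\lesssim K^{(j+1)\delta r}$.

The *train* $\Psi_b(t)$ is the sum over $n$ of the beams on the curves $z_n(y)$, with envelope $w$, phase $S_n$ and amplitude $bJ_n^{-1/2}$ times the accumulated factors $i$ and $-1$. At time $t$ it involves the ages $t+L\operatorname{supp}W$, up to $O(1)$. We say that the train is in stage $j$ when these ages are.

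**Proposition.** *Let $j\delta\le\kappa-\epsilon$, with $\delta$ small enough in terms of $\epsilon$.*

*(i) While the train is in stage $j$, it evolves under $U$ up to an error $O(K^{-1/4+C\delta})$.*

*(ii) Let $t=\tau L+O(1)$, depending only on $K$, be a time in stage $j$ with $\tau+\operatorname{supp}W\subset(0,\infty)$. For real $f\in C_c^\infty(\mathbb R^2)$, and $g\in C_c^\infty(\mathbb R^2)$ or $g=1$,*

$$\langle f\Psi_b|\,g(-i\nabla/k)\,|f\Psi_b\rangle=\|W\|^2\|b\|^2\langle F\rangle+o(1),\qquad F(z)=g(e)\!\int\! f(pe^\perp+se)^2ds. \tag{16}$$

*For $\kappa=1$ this holds for all $k$. For $\kappa=3/2$ it holds outside $O(K^{1-\epsilon/3})$ of the unit intervals in $[K,2K)$.*

*Proof.* Split $b$ by a smooth partition of unity into pieces of length $K^{-(j+1)\delta}$. This gives $O(LK^{(j+1)\delta})$ beams. Each has $A_*=J_n^{-1/2}$ and width $\sigma=J_nK^{-(j+1)\delta}$, so that

$$K^{-C\delta}\le\sigma\le K^{-3\delta/2+o(1)},\qquad A_*^2\le K^{-j\delta+C\delta},\qquad \sum A_*^2\sigma\le K^{o(1)} .$$

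Consequently $\sum A_*\sigma^{1/2}\le K^{3/4+C\delta}$. The interior and boundary errors of each beam have relative size $K^{-1+C\delta}$. The triangle inequality and Eq. (13) prove (i).

In the same way, $g(-i\nabla/k)$ multiplies the amplitudes by $g(e)$, with total error $O(K^{-1/4+C\delta})$. This error is harmless once the case $g=1$ has bounded $\|f\Psi_b\|$. It remains to sum the overlaps of pairs of beams.

**Overlap of two beams.** Denote the second beam by primes and set $\theta'=\theta+\xi/k$. The $x$ integral decays faster than any power of $\xi$. Up to negligible terms, the overlap is therefore

$$\int M(\theta)\,e^{ik\Delta(\theta)}d\theta,\qquad \Delta=S-S',\qquad \partial_\theta\Delta=-d, \tag{17}$$

with $|\partial^rM|\lesssim K^{C\delta(r+1)}A_*A_*'$. We consider each phase on the triple of the interval supporting its amplitude. Taylor expansion in $\xi/k$ followed by Fourier inversion gives

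$$M=A\overline{A'}F_1+O(K^{-1+C\delta}A_*A_*'), \tag{18}$$

$$F_1=g(e)\int f(p'e^\perp+se)^2\,w(s+S-t)\,\overline{w(s+S'-t)}\,ds .$$

The leading term is independent of $k$.

Pairs on the same branch have $\Delta=0$. Their sum is

$$\int|b|^2\sum_n|w(S_n-t)|^2F(z_n)\,dy+o(1).$$

By Eq. (8) and summation by parts, this is the right-hand side of Eq. (16).

**Distant branches.** On the common domain of two different branches, Lemma 2 shows that $d$ is constant within a factor $1+o(1)$. All derivatives of $d$ are tempered, and $|d|\ge K^{-2}$. The Landau–Kolmogorov interpolation inequality, with a derivative of high order, therefore gives $|\partial^rd|\lesssim K^{C\delta r}|d|$.

Repeated integration by parts now makes Eq. (17) negligible when $|d|\ge K^{-1+C_1\delta}$, for a suitable $C_1$. If $\kappa=1$, Lemma 2 shows that this covers all pairs, and the proof is complete.

**Close branches.** For $\kappa=3/2$ there remain the pairs with $|d|<K^{-1+C_1\delta}$. Let

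$$Q=\max\{1,K^{j\delta-1+C\delta}\}.$$

By Lemma 2, each beam has $O(Q)$ close partners at a given $\theta$. The errors in Eq. (18) thus add up to $O(QK^{-1+C\delta})=o(1)$. We must estimate

$$R(k)=\sum_{\rm close\ pairs}\int A\overline{A'}F_1\,e^{ik\Delta}d\theta .$$

We sort the pairs by their remote past. Given a close pair, go back from the first beam, with index $n$, to the last ray $z_i$ that starts on an arc and has $J_n/J_i\ge K^{1-(C_1+1)\delta}$. By Lemma 1, each vertical segment joining the two beams pulls back unbroken through these $n-i$ steps. We call the resulting curve a *crosscut*.

Its endpoints are $z_i(y)$ and $z_{i'}(y')$, where $i'=n'-(n-i)$. Lemma 1 and Eq. (10) give $J_i,J'_{i'}\le Q$, after increasing $C$.

Cover $I$ by $O(QK^\delta)$ overlapping intervals of length $K^{-\delta}/Q$, and assign to each piece of $b$ one interval containing it. If $Y,Y'$ are the intervals of our pair, Lemma 1 shows that $\mathcal A=z_i(Y)$ and $\mathcal A'=z_{i'}(Y')$ are small unbroken increasing arcs. They are disjoint. Otherwise they would form one increasing arc that the crosscut meets twice.

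Put two pairs in the same *group* when they have the same $(Y,i,Y',i',n-i)$. There are at most $Q^2K^{C\delta}$ groups.

*Within a group, different pairs of rays have different values of $\Delta$.* To prove this, let $\mathcal C_1,\mathcal C_2$ be their crosscuts. If these met, the two vertical segments would overlap. Their union would be one vertical segment, and $(\ast)$ would force the endpoints on $\mathcal A$, and on $\mathcal A'$, to coincide. So $\mathcal C_1$ and $\mathcal C_2$ are disjoint. By $(\ast)$ again, they form a simple closed curve together with subarcs of $\mathcal A$ and $\mathcal A'$.

The form $p\,d\theta$ vanishes on a vertical segment. Hence Eq. (6) gives, for a crosscut $\mathcal C$ running from $z\in\mathcal A$ to $z'\in\mathcal A'$,

$$\Delta=S(z)-S(z')-\int_{\mathcal C}p\,d\theta .$$

Since $dS=-p\,d\theta$ along both arcs,

$$\Delta_2-\Delta_1=-\oint p\,d\theta\ne0 .$$

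This is the familiar relation between action differences and enclosed areas [21].

We can therefore use $\Delta$ as the integration variable in the sum $R_{\mathcal G}$ over a group $\mathcal G$. Each value occurs a bounded number of times, because of the overlaps in the partition of unity. Plancherel's theorem yields

$$\int_{\mathbb R}|R_{\mathcal G}(k)|^2dk\lesssim\sum_{\rm pairs\ in\ \mathcal G}\int\frac{|A|^2|A'|^2}{|d|}\,d\theta .$$

At fixed $\theta$ the partners of a beam are separated from one another by $K^{-j\delta-C\delta}$. Summing the harmonic series gives $\sum|A'|^2/|d|\le K^{C\delta}$. The right-hand side, summed over all groups, is thus $O(K^{C\delta})$. The Cauchy–Schwarz inequality over the groups gives the main estimate,

$$\int_{\mathbb R}|R(k)|^2dk\lesssim Q^2K^{C\delta}\lesssim K^{1-\epsilon}. \tag{19}$$

The last step uses $j\delta\le3/2-\epsilon$, and is the origin of the factor $3/2$.

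Since $|\Delta|\lesssim L$, the derivative $\partial_kR$ obeys Eq. (19) with an extra factor $L^2$. As in Gallagher's lemma [22], the supremum of $|R|^2$ on a unit interval is bounded by the integral of $|R|^2+2|R\,\partial_kR|$ over that interval. Therefore $|R|\le K^{-\epsilon/4}$ on all but $O(K^{1-\epsilon/3})$ unit intervals. ∎

Taking $g=1$ and squeezing the indicator of $\Omega$ between functions $f^2$, we also obtain

$$\|\Psi_b\|^2=\|W\|^2\|b\|^2+o(1). \tag{20}$$

## VI. DYNAMICS OF THE LOCALIZED WAVE FUNCTIONS

We first prove the Theorem for a short window. Fix $\epsilon_1>0$. The functions $B_k$ form a precompact subset of $L^2(I)$, so each lies within $\epsilon_1$ of one of finitely many smooth functions $b$. Choose $I_*$ so that these have norm less than $\epsilon_1$ outside it.

Let $0\le\chi_j\le1$ equal 1 on $I_*$ and vanish at distances beyond $K^{-j\delta}$, with $r$th derivatives $O(K^{j\delta r})$. Start at a time when the ages are negative and in stage 1. By Eqs. (12) and (15),

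$$U(t+t_*)\psi_W=\Psi_{b\chi_1}(t)+O(\epsilon_1)+o(1).$$

Propagate with part (i) of the Proposition. Consecutive stages overlap by a length $\delta L/2h$, enough to contain the whole train. In each overlap, at positive ages, replace $\chi_j$ by $\chi_{j+1}$. By Eq. (20), the discarded train has squared norm

$$\|W\|^2\,\|b(\chi_j-\chi_{j+1})\|^2+o(1).$$

This tends to zero, because $I_*$ is compact and its shrinking neighborhoods converge to it in measure. The discarded parts subsequently evolve under the unitary $U$, and there are only $O(1/\delta)$ of them. Their total norm is therefore $o(1)$, whatever diffraction they undergo.

Apply Eqs. (16) and (20) at the final time, and let $\epsilon_1\to0$. Together with Eqs. (2) and (15), this gives three facts for sufficiently short windows.

1. For all $k$ and any position of the window, $\|\psi_W\|^2=\mathcal N\|W\|^2+o(1)$. To see this, translate the window to small positive ages, where no exceptional set is needed.
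2. If $\operatorname{supp}W\subset(0,1/2\lambda)$, the limiting distribution is carried by $\gamma$, with no mass at the wall.
3. If $\operatorname{supp}W\subset(1/2\lambda,1/2\lambda+\kappa/h)$, the normalized distribution tends to $\nu_0$.

Negative $\tau$ follow by complex conjugation, since $\phi$ is real.

By the first fact, $\limsup\|\psi_W\|\lesssim\|W\|$ for windows supported in a fixed interval. We may thus approximate windows in $L^2$, and assume that they vanish near $0$ and $\pm1/2\lambda$. Only countably many choices of windows, times, observables, $\delta$, $b$ and $I_*$ are then needed. A diagonal argument merges their exceptional sets into one set of density zero.

To prove (a), split $V$ and $W$ into very short pieces. For two neighboring pieces, Eq. (3) follows from the first fact by polarization. For two separated pieces we use an argument from Ref. [15]. The condition on the diameter allows us to translate both, so that the earlier one lies in $|\tau|<1/2\lambda$ and the later one in $(1/2\lambda,1/2\lambda+\kappa/h)$. Their limiting distributions are mutually singular, so their overlap tends to zero. This proves (a).

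To prove (b), split $W$ into pieces $W_i$. Pass to a subsequence along which $\mathcal N$ and all the cross distributions $\nu_{ij}$ of $\psi_{W_i},\psi_{W_j}$ converge. For every Borel set $X$,

$$|\nu_{ij}(X)|^2\le\nu_{ii}(X)\,\nu_{jj}(X).$$

Moreover $\|\omega\psi_{W_i}\|=O(1/L)$. The standard propagation theorem for billiards [23] states that limiting distributions of functions with $\|(H-k^2)\psi\|=o(k)$ are invariant along trajectories that avoid junctions and tangencies. The other trajectories carry no mass here.

So $\nu_{ij}$ vanishes if one piece is on $\gamma$ and the other has escaped. In the remaining cases ergodicity makes it a multiple of $\delta_\gamma$ or of $\nu_0$. The multiple is its total mass, $\lim\langle\psi_{W_i}|\psi_{W_j}\rangle$, which is given by (a). Summing over $i,j$ yields Eq. (4) along every such subsequence. The Theorem is proved. ∎

Three consequences bear on the observations of Ref. [6]. In each, $W$ is normalized and supported in $|\tau|<1/2\lambda$, so that $\psi_W$ starts entirely on the PO.

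*Where the probability goes.* At time $\tau L$, with $0\le\tau<\kappa/h$, the probability on $\gamma$ tends to

$$P(\tau)=\int_{|s|<1/2\lambda}|W(s-\tau)|^2ds .$$

All the rest is uniform. The weight carried by any other PO, and by the bouncing ball family, tends to zero.

*Revivals.* The normalized autocorrelation function tends to $\int\overline{W(s)}\,W(s-\tau)\,ds$ for $|\tau|<D-\tau_W$, where $\tau_W$ is the diameter of the support. In particular it tends to zero for $\tau_W<\tau<D-\tau_W$.

*Single eigenstates.* Let $k=k_n$ be an eigenvalue. Then $\langle n|\psi_V\rangle=L^{1/2}\langle n|\phi\rangle\int V$. Use $|\langle n|\psi_V\rangle|\le\|\psi_V\|$ and Eq. (3), with $V$ approaching the indicator of an interval of length $D$. This gives $L|\langle n|\phi\rangle|^2\le\mathcal N/D+o(1)$, and hence

$$\frac{|\langle n|\psi_W\rangle|^2}{\|\psi_W\|^2}\le\frac{|\int W|^2}{D}+o(1)\le\frac{h}{h+\kappa\lambda}+o(1). \tag{21}$$

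With $\kappa=1$ this holds for every eigenstate. With $\kappa=3/2$ it holds for every eigenstate in all but a density zero set of unit intervals of $k$. For equal exponents, the first bound is the value $1/2$ attained by cat maps [14,15], and the second is $2/5$.

## VII. SUMMARY AND CONCLUSIONS

We have obtained the semiclassical limit of the localized wave functions of Ref. [6] in the stadium billiard, together with their time evolution. It is determined by the window and by two classical numbers: the exponent of the orbit and the entropy of the billiard. In the range covered, the accumulation on a few short POs and the strong revivals seen at moderate energies do not survive as macroscopic effects when $k\to\infty$.

For all $k$, the result reaches the time at which cat maps can revive. For most $k$, including a density one subset of the Bohr–Sommerfeld values, it continues until the manifold has been stretched by almost $k^{3/2}$. By then almost $k^{1/2}$ branches lie within the quantum resolution $1/k$ of each other. Their interference cancels because the action differences are separated by nonzero phase space areas, and no arithmetic or randomness is required.

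Several questions remain open. We have no rate of convergence, since the ergodic theorem enters without one. We do not know whether the exceptional set is empty or whether $3/2$ can be increased. Finally, Eq. (21) limits the strength of a scar but does not exclude strong scars.
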